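# Maps with symplectic graph: a short proof of Coffey's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract**

Coffey showed that the space of maps between symplectic surfaces with symplectic graph has the homotopy type of a space defined by counting pre-images. His theorem holds more generally for $n$-manifolds with volume forms. We give a short proof in this generality. Integrating one inequality shows that his model consists exactly of the maps whose graph is positive for *some* product form in the given cohomology class. For each map these forms make up a convex set, so one partition of unity and Moser's Lemma deform the whole model into the positive maps.

## 1 Introduction and motivation

Segal [Seg79] studied spaces of rational functions by comparing them with spaces of continuous maps. A rational function is a map with holomorphic graph, and one can ask for a similar comparison when the graph is only required to be symplectic. For surfaces $(\Sigma,\sigma_\Sigma)$ and $(\Gamma,\sigma_\Gamma)$, this condition on $f\colon\Sigma\to\Gamma$ reads

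$$\sigma_\Sigma+f^*\sigma_\Gamma>0,$$

and it makes equal sense for $n$-manifolds with volume forms.

Coffey answered the question in his thesis [Cof02] and in [Cof04, Theorem 2.5]. Let $K$ be the ratio of the volume of $\Sigma$ to that of $\Gamma$. Then the solutions of degree $d$ have the homotopy type of the space of degree $d$ maps with fewer than $2K+d$ pre-images over some ball.

His proof, the only one we know of, passes through a third space, the maps of bounded "negative volume". It establishes the invariance and continuity of that functional and relates it to a count of orientation-reversing pre-images. It then performs two deformations. The one in the domain rests on a construction with cut-off functions and a rescaling. The one in the range rests on an estimate of negative volume. Each has its own patching argument.

We vary the two volume forms together. The displayed inequality is linear in the *pair* of forms, so pairs can be patched directly, and neither the third space nor a second deformation is needed. What remains is to decide which individual maps admit a suitable pair. This is settled by the observation that, for real numbers $a$ and $x$,

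$$a>0\ \text{ and }\ a+x>0\quad\Longleftrightarrow\quad |x|<2a+x. \tag{1}$$

When $a$ is the form on the domain and $x$ is the pulled-back form, $|x|$ integrates to the average number of pre-images, while $2a+x$ integrates to $2K+d$. We never have to separate pre-images by sign, or distinguish cases according to the sign of $d$.

Section 2 states the theorem and Section 3 proves it. No result of [Cof04] is used. We include the short proofs of the area formula and of Moser's Lemma in the forms we need. The argument gives an actual homotopy equivalence, where that of [Cof04] treats one disc of maps at a time.

### 1.1 Acknowledgements

The scheme of choosing forms for a single map, patching by convexity and applying Moser's Lemma [Mos65] is taken from Coffey. So is the idea of concentrating the volume of the range where there are few pre-images, and the volume of the domain where orientation is reversed. The form $\eta$ in subsection 3.2 is the integrand of his negative volume [Cof04, Lemma 3.6]. Considering everything that is positive for some form in a fixed class parallels McDuff's treatment of tame almost complex structures [McD01, §2.1]. Our contribution is the joint variation of the forms, together with the use of (1) to identify the model.

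## 2 General Results

Throughout, $\Sigma$ and $\Gamma$ are closed, connected, oriented smooth $n$-manifolds, $n\ge1$. Inequalities between $n$-forms, and their absolute values, refer to the orientations. A volume form is a smooth positive $n$-form. Fix $1\le k\le\infty$ and $d\in\mathbb Z$. Let $\mathcal M_d$ be the space of $C^k$ maps $\Sigma\to\Gamma$ of degree $d$, with the $C^k$ topology. It is metrizable.

We identify a pair $\tau=(\alpha,\beta)$ of volume forms on $\Sigma$ and $\Gamma$ with the **product $n$-form** $\pi_\Sigma^*\alpha+\pi_\Gamma^*\beta$.

**Definition 2.1.** *A map $f\in\mathcal M_d$ is **positive** for $\tau=(\alpha,\beta)$ if $\alpha+f^*\beta>0$. Such maps form an open subset $\mathcal M_d^\tau\subset\mathcal M_d$.*

### 2.1 The model: Maps with few pre-images over a ball

Write $N_f(y)\in\{0,1,\dots,\infty\}$ for the number of points in $f^{-1}(y)$.

**Definition 2.2.** *For $Q\in\mathbb R$, a map $f\in\mathcal M_d$ is **non $Q$-surjective** if $N_f<Q$ on some open ball in $\Gamma$. Such maps form the subspace $\mathcal{NS}_d^Q\subset\mathcal M_d$.*

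It is equivalent to ask that $N_f(y)<Q$ at one regular value $y$. Indeed, $N_f$ is constant near a regular value, by compactness and the inverse function theorem. Conversely, almost every point is a regular value by Sard's theorem, which holds for $C^1$ maps between manifolds of equal dimension.

**Convention:** *We fix a product form $\sigma=(\sigma_\Sigma,\sigma_\Gamma)$ and put $K=K(\sigma)=\int_\Sigma\sigma_\Sigma\big/\int_\Gamma\sigma_\Gamma$. A common rescaling of the two forms changes neither $K$ nor $\mathcal M^\sigma_d$, so we assume $\int_\Gamma\sigma_\Gamma=1$. We abbreviate $\mathcal{NS}_d^{2K+d}$ to $\mathcal{NS}$.*

**Theorem 2.3.** *The space $\mathcal M_d^\sigma$ is contained in $\mathcal{NS}$, and the inclusion is a homotopy equivalence. More precisely, let $A\subset\mathcal M_d^\sigma$ be any set which is closed in $\mathcal{NS}$. Then there is a homotopy $H_t\colon\mathcal{NS}\to\mathcal{NS}$, $t\in[0,1]$, starting at the identity, such that:*

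1. *$H_1(\mathcal{NS})\subset\mathcal M_d^\sigma$.*
2. *$H_t(\mathcal M_d^\sigma)\subset\mathcal M_d^\sigma$ for all $t$.*
3. *$H_t(f)=f$ for all $f\in A$ and all $t$.*

By 1 and 2, $H_1$ is a homotopy inverse of the inclusion. Given a disc $\rho\colon(D^m,\partial D^m)\to(\mathcal{NS},\mathcal M_d^\sigma)$, take $A=\rho(\partial D^m)$. Then $H_t\circ\rho$ pushes the disc into $\mathcal M_d^\sigma$ with its boundary fixed. This is the meaning of "deformation retract" in Coffey's theorem; see [Cof04, §3.3] and [Cof05, §2.1.1].

One cannot ask that the homotopy fix all of $\mathcal M^\sigma_d$, unless the two spaces coincide. That subspace is open, and as a deformation retract in the strict sense it would also be closed and meet every component.

**Example 2.4.** If $K\le1$, then $\mathcal M_0^\sigma$ is homotopy equivalent to the space of non-surjective maps. For a regular value of a degree $0$ map with fewer than two pre-images has none.

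We recover Coffey's quantization result.

**Corollary 2.5.** *(Quantization) The homotopy type of $\mathcal M_d^\sigma$ depends on $\sigma$ only through $\lceil K(\sigma)\rceil$.*

**Proof.** At a regular value, $N_f=d+2m$ for some integer $m$. The condition $N_f<2K+d$ says $m<K$, which is the same as $m<\lceil K\rceil$. □

## 3 Proof of Theorem 2.3

### 3.1 Strategy: Vary both forms at once

Let

$$\mathcal P=\Big\{(\alpha,\beta)\ :\ \alpha,\beta\text{ volume forms},\ \int_\Sigma\alpha=K,\ \int_\Gamma\beta=1\Big\}.$$

This is a convex set containing $\sigma$. We show that $f$ lies in $\mathcal{NS}$ exactly when it is positive for some $\tau\in\mathcal P$. We then choose $\tau$ continuously in $f$, and carry it back to $\sigma$ by Moser's Lemma.

### 3.2 Non $Q$-surjective maps are the maps positive for some form

We use the **area formula**: if $f$ is $C^1$ and $\beta\ge0$ is a smooth $n$-form on $\Gamma$, then

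$$\int_\Sigma|f^*\beta|=\int_\Gamma N_f\,\beta. \tag{2}$$

To see it, partition the regular points of $f$ into countably many Borel sets $E_i$, each inside an open set on which $f$ is a diffeomorphism onto its image. Then sum the identities $\int_{E_i}|f^*\beta|=\int_{f(E_i)}\beta$. Critical points contribute nothing to the left side of (2), and by Sard's theorem critical values contribute nothing to the right side.

**Proposition 3.1.** $\displaystyle\mathcal{NS}=\bigcup_{\tau\in\mathcal P}\mathcal M_d^\tau.$

**Proof.** Let $f\in\mathcal M_d$. Let $\beta$ be a volume form on $\Gamma$ of integral $1$, so that $\int_\Sigma f^*\beta=d$. Let $\alpha$ be any smooth $n$-form on $\Sigma$ of integral $K$. By (1), the pair $(\alpha,\beta)$ belongs to $\mathcal P$ and makes $f$ positive if and only if

$$|f^*\beta|<2\alpha+f^*\beta. \tag{3}$$

Suppose that (3) holds. Integrating and using (2) gives $\int_\Gamma N_f\,\beta<2K+d$. Hence $N_f<2K+d$ on a set of positive measure. This set contains a regular value, so $f\in\mathcal{NS}$.

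Conversely, suppose that $N_f<2K+d$ on a ball. Take a smooth form $\beta_0\ge0$ of integral $1$ supported in that ball. By (2), $\int_\Sigma|f^*\beta_0|<2K+d$. For small $\epsilon>0$ the same inequality holds for the volume form $\beta=(1-\epsilon)\beta_0+\epsilon\sigma_\Gamma$. Thus the continuous form

$$\eta=\tfrac12\big(|f^*\beta|-f^*\beta\big)$$

has integral less than $K$. By uniform approximation there is a smooth form $\alpha>\eta$ whose integral is still less than $K$. Add a positive multiple of $\sigma_\Sigma$ to make its integral equal to $K$. The inequality $\alpha>\eta$ is (3). □

Taking $\tau=\sigma$ gives the inclusion $\mathcal M_d^\sigma\subset\mathcal{NS}$.

### 3.3 Construction of the family of forms

By Proposition 3.1, the sets

$$W_\sigma=\mathcal M_d^\sigma,\qquad W_\tau=\mathcal M_d^\tau\setminus A\quad(\tau\in\mathcal P,\ \tau\ne\sigma)$$

form an open cover of the metrizable space $\mathcal{NS}$. Choose a locally finite partition of unity $\{\chi_\tau\}$ subordinate to it, and put

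$$T_t(f)=(1-t)\,\sigma+t\sum_{\tau}\chi_\tau(f)\,\tau\ \in\ \mathcal P.$$

Since $\alpha+f^*\beta$ is linear in $(\alpha,\beta)$, the pairs for which a given $f$ is positive form a convex set. Therefore:

1. Every $f\in\mathcal{NS}$ is positive for $T_1(f)$.
2. Every $f\in\mathcal M_d^\sigma$ is positive for $T_t(f)$, for all $t$.
3. $T_t(f)=\sigma$ if $f\in A$ or $t=0$.

### 3.4 Applying Moser's Lemma

**Lemma 3.2.** *(Moser [Mos65]) Let $\omega_0$ be a volume form on a closed, connected, oriented manifold. To each volume form $\omega$ with the same integral one can assign an orientation-preserving diffeomorphism $\phi_\omega$ so that $\phi_\omega^*\omega=\omega_0$ and $\phi_{\omega_0}=\mathrm{id}$. Moreover $\phi_\omega^{\pm1}(x)$ is smooth in $(\omega,x)$ when $\omega$ is restricted to a finite-dimensional affine space.*

**Proof.** Top-degree forms of integral zero are exact. Choose any linear map $L$ assigning a primitive to each of them. For $s\in[0,1]$ let $\omega_s=(1-s)\omega_0+s\omega$, and define a vector field $X_s$ by $\iota_{X_s}\omega_s=L(\omega_0-\omega)$. Its flow $\theta_s$ satisfies

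$$\partial_s(\theta_s^*\omega_s)=\theta_s^*\big(\mathrm d\,\iota_{X_s}\omega_s+\omega-\omega_0\big)=0.$$

Set $\phi_\omega=\theta_1$. If $\omega=\omega_0$, then $X_s=0$. On a finite-dimensional affine space of forms, $X_s$ depends smoothly on $\omega$ because $L$ is linear. Hence so do its flow and the inverse of its flow. □

Apply the lemma to $(\Sigma,\sigma_\Sigma)$ and $(\Gamma,\sigma_\Gamma)$. For $f\in\mathcal{NS}$ define

$$H_t(f)=\phi_\beta^{-1}\circ f\circ\phi_\alpha,\qquad\text{where }(\alpha,\beta)=T_t(f).$$

Composition with orientation-preserving diffeomorphisms preserves degree and non $Q$-surjectivity, so $H_t(f)\in\mathcal{NS}$. Near any given map only finitely many $\chi_\tau$ are nonzero, so there $T_t(f)$ varies continuously in a finite-dimensional affine space. Since composition is continuous in the $C^k$ topology, $H$ is continuous.

Finally,

$$\sigma_\Sigma+H_t(f)^*\sigma_\Gamma=\phi_\alpha^*\big(\alpha+f^*\beta\big).$$

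So $H_t(f)\in\mathcal M_d^\sigma$ whenever $f$ is positive for $T_t(f)$. Also $H_t(f)=f$ whenever $T_t(f)=\sigma$. The three properties in subsection 3.3 now give $H_0=\mathrm{id}$ and the three assertions of Theorem 2.3. □

**Remark 3.3.** *(Regularity)* We have taken both spaces to consist of $C^k$ maps. In [Cof04] the model is defined with $C^1$ maps. This makes no difference, because the inclusion of the $C^k$ model in the $C^1$ model is a homotopy equivalence, by the usual smoothing argument.

In detail, embed $\Gamma$ in some $\mathbb R^l$, and let $r\colon V\to\Gamma$ be an open tubular neighborhood with convex fibers. Let $O$ be the set of $C^1$ maps $u\colon\Sigma\to V$ with $r\circ u$ in the $C^1$ model. By Proposition 3.1, $O$ is open in $C^1(\Sigma,\mathbb R^l)$. The segments from $u$ to $r\circ u$ deformation retract $O$ and $O\cap C^k$ onto the two models. Now use [Pal66, Theorem 16]: if $j$ is a continuous linear map with dense image between metrizable locally convex spaces, then $j\colon j^{-1}(O)\to O$ is a homotopy equivalence for every open set $O$. We apply it to $j\colon C^k(\Sigma,\mathbb R^l)\hookrightarrow C^1(\Sigma,\mathbb R^l)$.
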